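\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\G{{\cal G}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\smallskip}
\newcommand{\head}[1]{\smallskip\noindent{\it #1:}}

\begin{document}
\rightline{Claude. Autonomous unpublished manuscript}
\vskip 1 true cm
\begin{center}
{\Large The Camassa-Holm Equation:\\[5pt]
Conserved Quantities and the Threshold for Uniform Bounds}
\end{center}
\vskip 1 true cm
\begin{quote}
\centerline{\bf Abstract}
For periodic solutions of the Camassa-Holm equation with positive momentum
$m$, we show that conserved quantities bound the $H^s$ norm of $\log m$ for
all time whenever $s\ge\frac12$. This threshold is exact. On the circle of
length one, generic positive data that are H\"older continuous of every order
below $\frac12$ give solutions for which $\|\log m\|_{L^1}$ and
$\|u\|_{H^{3/2}}$ are both unbounded. Pointwise bounds on $m$ hold for
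$s>\frac12$ and fail generically at $s=\frac12$.
\end{quote}

\sect{1. Introduction.}

The Camassa-Holm (CH) equation \cite{FF,CH}
\be m_t=-2mu_x-m_xu\ ,\qquad m=u-u_{xx}\ , \label{CH}\ee
is an integrable model of shallow water waves. We study solutions of period
$L$ in $x$ with $m>0$. These exist for all time \cite{C}, and the question is
which of their norms stay bounded. Fisher and Schiff \cite{FS} constructed
infinitely many local conserved quantities of CH, and used them to control
the maximum of $|\log m|$ and the $H^n$ norms of $\log m$ for $n=1,2,\ldots$.

The local conserved quantities were studied further in \cite{Re,Le}.
Constantin and McKean \cite{CM} described the flow on isospectral tori, and
a priori spectral estimates for sufficiently regular positive $m$ are given
in \cite{BKK,Ko}. A Liouville transformation turns the spectral problem of CH
into Hill's equation, and the theory of Hill's equation with potentials in
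$H^{-1}$ \cite{KMT} then reaches $\log m\in H^s$ for real $s\ge1$. For much
rougher $m$, the trace formulas of \cite{EKN} give conserved quantities at
the level of $u\in H^1$. For NLS and mKdV, the conserved energies of
\cite{KVZ,KT} cover every Sobolev index above $-\frac12$, the endpoint being
excluded. The role of their potential is played here by the derivative of
$\log m$, which points to $s=\frac12$ as the critical index. We know of no
earlier result for CH at this index, or showing that the bounds fail below it.

In this paper we find the exact range of validity of both bounds of
\cite{FS}. Our first result (Theorem 1) is that the $H^s$ norm of $\log m$
stays bounded for every real $s\ge\frac12$, for data of any size. The main
case is $s=\frac12$, where $m$ need not be bounded above or away from zero.
The case $s>1$ is a routine consequence of known results and is included for
completeness. Following \cite{KVZ,KT}, we integrate a generating function of
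conserved quantities against a power of the spectral parameter. To reach the
endpoint we estimate this function on both sides without expanding it.
Related two-sided estimates on the line, by sums of Muckenhoupt type, are due
to Bessonov and Denisov \cite{BD1,BD2}.

Our second result (Theorem 2) is that no $s<\frac12$ will do. For generic
positive data in $\bigcap_{\alpha<1/2}C^\alpha$, the norms
$\|\log m\|_{L^1}$ and $\|u\|_{H^{3/2}}$ are unbounded in time, although $m$
is strictly positive and bounded at each time. Our third result (Theorem 3)
is that the pointwise bound on $\log m$, valid for $s>\frac12$, fails
generically at $s=\frac12$. Theorem 1 holds for every period. Theorems 2 and 3
are proved when $L/\pi$ is transcendental, for instance $L=1$, and they give
no rate of growth.

Section 2 recalls the associated Camassa-Holm (ACH) equation and its relation
to Hill's equation. In section 3 we estimate the generating function, and in
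section 4 we deduce Theorem 1. In section 5 we compute the extreme values
approached by a nonresonant solution, and in section 6 we use them to prove
Theorems 2 and 3.

\sect{2. CH, ACH and Hill's equation}

For $m_0\in L^2$ with $m_0\ge0$, CH has a unique global solution
$m\in C({\bf R};L^2)$. It is smooth if $m_0$ is, and $m(t)$ depends
continuously on $m_0$ in $L^2$ \cite{C,Da,Mi}. The integral $\int m\,dx$ is
conserved and $|u_x|\le u\le C\int m\,dx$. So if $m_0$ lies between positive
constants, then so does $m$ on each bounded time interval.

Let $m$ be smooth and positive, and put $p=\sqrt m=e^v$. The integral
$\int_0^Lp\,dx$ is conserved. Using the symmetry $m(x,t)\to b\,m(x,bt)$,
$b>0$, we can make it equal to $1$, and we then call $m$ {\em normalized}. As
in \cite{Sch,FS}, define $y$ by $dy=p\,dx-pu\,dt$. We write a prime for
$\partial_y$ and a dot for $\partial_t$ at fixed $y$. Then $v$ has period $1$
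in $y$, and CH becomes the ACH equation
\be \dot v=-pu'\ ,\qquad \dot v'=p-\frac up\ ,\qquad{\rm with}\quad
\int_0^1e^{-v}\,dy=L\ . \label{ACH}\ee
We call a smooth $v$ of period $1$ {\em admissible} if it satisfies the last
condition. An admissible $v$ determines a normalized $m$ through
$x=\int_0^ye^{-v}$. Integrals without limits are over one period.

The substitution $f=\sqrt p\,\psi$ turns the spectral problem of CH,
\be \psi_{xx}=\left(\tfrac14-\lambda m\right)\psi\ , \label{spec}\ee
into Hill's equation
\be -f''+Vf=\lambda f\ ,\qquad
V=\tfrac12v''+\tfrac14v'^2+\tfrac14e^{-2v}\ . \label{hill}\ee
Its spectrum $\Sigma$ consists of bands $[\lambda_{2n-2},\lambda_{2n-1}]$,
$n\ge1$, and we write $\Omega$ for the union of the gaps
$(\lambda_{2n-1},\lambda_{2n})$. The Rayleigh quotient of (\ref{spec}) and
the inequality $\int m\,dx\ge1/L$ give
\be \frac1{4\max m}\le\lambda_0\le\frac{L^2}4\ . \label{l0}\ee
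For $\lambda=-\kappa^2$, $\kappa\ge0$, there are positive solutions with
$\psi_\pm(x+L)=e^{\pm\Theta(\kappa)}\psi_\pm(x)$, where $\Theta(\kappa)>0$.
Let $G_\kappa(y)$ be the diagonal of the Green's function of
$-\partial_y^2+V+\kappa^2$ on the line, so that
$\delta\Theta(\kappa)/\delta V=G_\kappa$. At $\kappa=0$ we have
$\psi_\pm=e^{\pm x/2}$, and hence
$$ \Theta(0)=L/2\ ,\qquad G_0=p\ . $$
Conversely, every smooth periodic $V$ with $\lambda_0>0$ and $\Theta(0)=L/2$
comes from the admissible function $v=\log G_0$. Indeed, its Floquet
solutions at $\lambda=0$ are $\sqrt{G_0}\,\exp(\pm\frac12\int^y1/G_0)$.

Differentiating $V$ and using (\ref{ACH}), we obtain the known form of ACH as
a negative KdV flow (see \cite{Ho}):
\be \dot V=p'=\partial_y\frac{\delta\Theta(0)}{\delta V}\ . \label{ham}\ee
The operator $\partial_y^3-4V\partial_y-2V'$ is skew-adjoint and sends
$G_\kappa$ to $4\kappa^2G_\kappa'$. It follows that
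$\int G_\kappa G_0'\,dy=0$, so $\Theta(\kappa)$ is conserved for every
$\kappa$. By analyticity the Floquet discriminant is conserved, and so is
$\Sigma$.

We use two published results on Hill's equation. Let ${\rm Iso}(V)$ be the
set of real $L^2$ potentials with the same discriminant as $V$. They all have
the same mean.
\begin{enumerate}
\item[(H1)] The $n$th Dirichlet eigenvalue $\mu_n(y)$ on $[y,y+1]$ lies in
$[\lambda_{2n-1},\lambda_{2n}]$, and
\be 2\sqrt{\lambda_0+\kappa^2}\;G_\kappa(y)=\prod_{n\ge1}
\frac{\mu_n(y)+\kappa^2}
{\sqrt{(\lambda_{2n-1}+\kappa^2)(\lambda_{2n}+\kappa^2)}}\ . \label{prod}\ee
Every choice of numbers $\mu_n(0)$ in these intervals occurs for some
potential in ${\rm Iso}(V)$ \cite{MT,GT,Cr}.
\item[(H2)] There is a map $\Phi:q\mapsto(z_n)_{n\ge1}$ which, for every real
$r\ge-1$, is a real analytic diffeomorphism from the real mean-zero functions
in $H^r$ onto the complex sequences with $\sum n^{2r+1}|z_n|^2<\infty$. It
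takes the Poisson bracket defined by $\partial_y$ to the canonical one. For
$q\in L^2$ it maps ${\rm Iso}(q)$ onto the torus on which all the $|z_n|$ are
fixed. Also $\Phi(0)=0$, and the differential at $0$ is
$q\mapsto(\hat q_n/\sqrt{2\pi n})$. See \cite{KP,KMT} and the summary in
\cite{KM}.
\end{enumerate}

\sect{3. A continuous family of conserved quantities}

Put $E(\kappa)=\Theta(\kappa)-\kappa$. The periodic function
$a=\partial_x\log\psi_+$ is positive, since $\psi_+$ is convex and tends to
$0$ at $-\infty$. It satisfies
\be pa'=\tfrac14+\kappa^2p^2-a^2\ ,\qquad
\Theta(\kappa)=\int\frac ap\,dy\ . \label{ric}\ee
After rescaling, this is the Riccati equation whose formal series solution
generates the local conserved quantities in \cite{FS}. We work with the
actual periodic solution. Write $\nabla_hg(y)=g(y+h)-g(y)$, and
$\|\cdot\|_q$ for the $L^q$ norm.

\head{Lemma 1} Let $v$ be admissible and $\kappa\ge1$. Then $E(\kappa)>0$ and
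\be \|\nabla_{1/\kappa}v\|_2^2\le\frac{64}\kappa\,E(\kappa)(1+E(\kappa))\ .
\label{low}\ee
Moreover, for every smooth $W$ of period $1$,
\be E(\kappa)\le\int\left(\kappa\,(\cosh(v-W)-1)
+\frac{W'^2+e^{-v-W}}{8\kappa}\right)dy\ . \label{up}\ee

\head{Proof} Put $\theta=\log(a/\kappa p)$. Then (\ref{ric}) reads
$$ (v+\theta)'=\frac1{4ap}-2\kappa\sinh\theta\ ,\qquad
\Theta=\kappa\int e^\theta\,dy\ . $$
The first right-hand side has integral zero, so
$$ E=\kappa\int(\cosh\theta-1)\,dy+\frac18\int\frac{dy}{ap}\ . $$
In particular $E>0$ and $\|\theta\|_2^2\le2E/\kappa$. Since
$|\sinh\theta|\le\sqrt{2(\cosh\theta-1)}+(\cosh\theta-1)$, we have
$|(v+\theta)'|\le F_1+F_2$ with $\|F_1\|_2^2\le8\kappa E$ and
$\|F_2\|_1=2E$. For $h=1/\kappa$, Young's inequality gives
$$ \|\nabla_hv\|_2\le2\|\theta\|_2+h\|F_1\|_2+h^{1/2}\|F_2\|_1
\le\kappa^{-1/2}\left(4\sqrt{2E}+2E\right)\ , $$
which implies (\ref{low}).

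For (\ref{up}), put $\xi=e^{W/2}\psi_+$,
$\eta=\kappa^{-1}e^{-W/2}\partial_x\psi_+$ and $N=\xi^2+\eta^2$. By
(\ref{spec}),
$$ N'=W'(\xi^2-\eta^2)+2\xi\eta\left(2\kappa\cosh(v-W)
+\frac{e^{-v-W}}{4\kappa}\right)\ . $$
As $(\xi^2-\eta^2)^2+(2\xi\eta)^2=N^2$, it follows that
$$ \frac{N'}N\le\sqrt{W'^2+4\kappa^2\cosh^2(v-W)}+\frac{e^{-v-W}}{4\kappa}
\le2\kappa\cosh(v-W)+\frac{W'^2+e^{-v-W}}{4\kappa}\ . $$
Over one period $\log N$ increases by $2\Theta$, and (\ref{up}) follows.
$\bullet$

\smallskip

Taking $W=v$ gives $E(\kappa)\le K_2/8\kappa$, where
$K_2=\int(v'^2+e^{-2v})\,dy$ is the conserved quantity of that name in
\cite{FS}. For rougher $v$ we will take $W$ to be a local average, and we then
need a form of Trudinger's inequality. For $g$ of period $1$, set
$$ [g]_s^2=\sum_n|n|^{2s}|\hat g_n|^2\ ,\qquad
D_g(h)=\int(\cosh\nabla_hg-1)\,dy\ ,\qquad \Lambda(z)=\min(z^2,\sqrt z)\ . $$

\head{Lemma 2} Let $g$ be smooth and real with $[g]_{1/2}\le A$. There is a
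constant $C_A$, depending only on $A$, such that for $0<h\le1$ and every
interval $I$ with $|I|\le1$,
\be D_g(h)\le C_A\sum_n|\hat g_n|^2\Lambda(|n|h)\ ,\qquad
\int_Ie^g\int_Ie^{-g}\le C_A|I|^2\ . \label{trud}\ee

\head{Proof} The Fourier coefficients of $\nabla_hg$ are at most
$2\pi|\hat g_n|\min(1,|n|h)$ in modulus. Let $q\ge4$ and
$1/r=1/2-1/q$. Splitting the sum at $|n|=1/h$ gives
$$ \sum_{n\ne0}|n|^{-r/2}\min(1,|n|h)^r\le(q+2)\,h^{r/2-1}\ . $$
By the Hausdorff-Young and H\"older inequalities, therefore,
$\|\nabla_hg\|_q\le CA\sqrt q\,h^{1/q}$. For $k\ge2$ it follows that
$$ \int(\nabla_hg)^{2k}\le\|\nabla_hg\|_4^2\,\|\nabla_hg\|_{4k-4}^{2k-2}
\le(CA^2k)^{k-1}\,h^{1/2}\|\nabla_hg\|_4^2\ . $$
The series $\sum(CA^2k)^{k-1}/(2k)!$ converges, so
$$ D_g(h)\le\tfrac12\|\nabla_hg\|_2^2+C_A\,h^{1/2}\|\nabla_hg\|_4^2\ . $$
Parseval's identity and the embedding $H^{1/4}\subset L^4$ now give the first
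inequality. Since $\Lambda(z)\le z$, we obtain $D_g(h)\le C_Ah$. The second
inequality follows because its left side equals
$$ \int_I\int_I\cosh(g(y)-g(\tilde y))\,dy\,d\tilde y
\le|I|^2+2\int_0^{|I|}D_g(h)\,dh\ .\quad\bullet $$

If $\bar g$ is the mean of $g$, then (\ref{trud}) and Jensen's inequality give
\be e^{\bar g}\le\int e^g\le C_Ae^{\bar g}\ . \label{mean}\ee
The same holds for any fixed multiple of $g$, and by mollification for any
$g\in H^{1/2}$. In particular, if $\log m\in H^{1/2}$ then $m$ and $1/m$ lie
in every $L^q$ with $q<\infty$.

\sect{4. Bounds on norms from the conserved quantities}

We first check that it does not matter whether norms are measured in $x$ or
in $y$.

\head{Lemma 3} Let $s\ge\frac12$ and let $m$ be smooth, positive and
normalized. Each of $\|\log m\|_{H^s(dx)}$ and $\|v\|_{H^s(dy)}$ is bounded in
terms of the other, $s$ and $L$. For $s>\frac12$ smoothness is not needed.

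\head{Proof} Let $s=\frac12$, and let $g$ be as in Lemma 2. If $I,\tilde I$
are adjacent intervals of equal length at most $\frac12$, then (\ref{trud})
and the Schwarz inequality give
$$ \int_{I\cup\tilde I}e^g\le\frac{4C_A|I|^2}{\int_Ie^{-g}}
\le4C_A\int_Ie^g\ . $$
Thus the primitive of $e^g$ is a quasisymmetric map of circles, with constant
depending only on $A$. Composition with such a map changes the $H^{1/2}$
seminorm by at most a factor depending on that constant \cite{BA,NS}. We apply
this to $dy=e^v\,dx$ (after rescaling the period) or to $dx=e^{-v}\,dy$. The
means are controlled by (\ref{mean}), since $\int e^v\,dx=1$ and
$\int e^{-v}\,dy=L$.

For $s>\frac12$ either norm bounds $\max|v|$. The change of variables is then
bi-Lipschitz, so it acts boundedly on $H^r$ for $0\le r\le1$. For $1<r\le s$
we use $\partial_x=e^v\partial_y$ and induction, since multiplication by
$e^{\pm v}\in H^s$ is bounded on $H^{r-1}$. $\bullet$

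\head{Theorem 1} Let $L>0$, $s\ge\frac12$ and $\log m_0\in H^s$. Then the
solution of CH satisfies
$$ \sup_{t\in{\bf R}}\|\log m(t)\|_{H^s}<\infty\ . $$
For $s\le1$ the supremum is bounded in terms of $s$, $L$ and
$\|\log m_0\|_{H^s}$ alone.

\head{Proof} Suppose first that $m_0$ is smooth and $\frac12\le s<1$.
Constants may depend on $s$, $L$ and $\|\log m_0\|_{H^s}$. By (\ref{mean}),
normalizing $m_0$ changes $\log m_0$ by a bounded constant. So we may assume
that $m_0$ is normalized, and then $\|v\|_{H^s}\le C$ at $t=0$ by Lemma 3.

We apply (\ref{up}) at $t=0$ with $W(y)=\kappa\int_0^{1/\kappa}v(y+h)\,dh$,
for which $W'=\kappa\nabla_{1/\kappa}v$. Jensen's inequality gives
$$ E(\kappa)\le\kappa^2\int_0^{1/\kappa}D_v(h)\,dh+\frac\kappa4D_v(1/\kappa)
+\frac1{8\kappa}\int e^{-2v}\,dy\ . $$
Since $\Lambda$ is increasing, Lemma 2 and (\ref{mean}) yield
$$ E(\kappa)\le C\kappa\sum_n|\hat v_n|^2\Lambda(|n|/\kappa)+\frac C\kappa\ . $$
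Now $\Lambda(z)\le z$, and $\int_0^\infty z^{-2s-1}\Lambda(z)\,dz$ is finite
for $\frac14<s<1$. Hence
\be \sup_{\kappa\ge1}E(\kappa)\le C\ ,\qquad
\int_1^\infty E(\kappa)\,\kappa^{2s-2}\,d\kappa\le C\ . \label{cons}\ee
Both quantities are conserved. At any time $t$, (\ref{low}) therefore gives
$$ [v(t)]_s^2\le C\int_0^1\frac{\|\nabla_hv(t)\|_2^2}{h^{1+2s}}\,dh
\le C\int_1^\infty E(1+E)\,\kappa^{2s-2}\,d\kappa\le C\ . $$
The mean of $v(t)$ is controlled by (\ref{mean}) and $\int e^{-v}\,dy=L$, and
Lemma 3 returns us to the variable $x$. For $s=1$ we use the conservation of
$K_2$ in place of (\ref{cons}), as in \cite{FS}.

For general $m_0$ and $s\le1$, mollify $\log m_0$. The resulting data $m_0^j$
are bounded in $L^4$ and converge almost everywhere, so they converge to
$m_0$ in $L^2$. Then $m^j(t)\to m(t)$ in $L^2$, and the bound on
$\log m^j(t)$ passes to the limit by weak compactness.

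Finally let $s>1$, with $m_0$ normalized. Choose admissible $v^j$ converging
to the initial $v$ in $H^s$. Their potentials $V^j$ converge in $H^{s-2}$. In
the sequence space of (H2), the union of the tori through the points of a
convergent sequence is relatively compact. So $V^j(t)$ is bounded in
$H^{s-2}$, uniformly in $j$ and $t$. By the case $s=1$, $v^j(t)$ is uniformly
bounded in $H^1$. If $v$ is bounded in $H^r$ with $r\ge1$, then $v'^2$ and
$e^{-2v}$ are bounded in $H^{r-7/4}$, and (\ref{hill}) bounds $v$ in
$H^{\min(s,r+1/4)}$. After finitely many steps we reach $H^s$. We then apply
Lemma 3 and pass to the limit as before. $\bullet$

\smallskip

For $s>\frac12$ it follows that $m$ stays between two positive constants and
that $u$ is bounded in $H^{s+2}$. For $s=\frac12$, both $m$ and $1/m$ are
bounded in every $L^q$ with $q<\infty$.

\sect{5. The range of a nonresonant solution}

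From now on $L/\pi$ is transcendental. The linearization of the CH flow on
isospectral tori goes back to \cite{CM}, and we derive the form we need from
(H2). Write $V=c+q$, where $c$ is the mean. Where $\lambda_0>0$, the quantity
$\Theta(0)$ is a real analytic function of $c$ and $z=\Phi(q)$, invariant
under rotation of each $z_n$. Hence
$\partial\Theta(0)/\partial\bar z_n=\omega_nz_n$, where $\omega_n$ is real
analytic, real valued and constant on tori. By (\ref{ham}), $c$ is conserved
and each $z_n$ rotates uniformly with frequency $\omega_n$, up to a common
sign. We call $v$ {\em nonresonant} if no nontrivial finite integer
combination of the $\omega_n$ vanishes.

\head{Lemma 4} Every admissible $v$ is a $C^1$ limit of nonresonant
admissible functions.

\head{Proof} Let $q$ be the mean-zero part of the potential of $v$. For real
$\tau$, consider the potentials $c+\tau q$ with $\lambda_0>0$. As $c$
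increases, $\Theta(0)$ increases from $0$ to $\infty$ with derivative
$\int G_0\,dy>0$. So there is a unique $c(\tau)$ with $\Theta(0)=L/2$. It is
real analytic in $\tau$, and $c(0)=L^2/4$. The corresponding admissible
functions $v_\tau=\log G_0$ tend to $v$ in $C^1$ as $\tau\to1$.

At a constant potential $c$, the first variation of $G_0$ is convolution with
$-e^{-2\sqrt c|y|}/4c$. Thus for small mean-zero $\tilde q$, the potential
$c+\tilde q$ has
$$ \Theta(0)=\sqrt c-\sum_{n\ge1}
\frac{|\hat{\tilde q}_n|^2}{\sqrt c\,(4c+4\pi^2n^2)}+O(\|\tilde q\|_2^3)\ . $$
By (H2), the frequencies at $\tau=0$ are therefore
$$ \omega_n=-\frac{4\pi n}{L(L^2+4\pi^2n^2)}\ . $$
If the integers $j_n$ are not all zero, the finite sum $\sum j_nn/(X+n^2)$ is
a nonzero rational function of $X$ with rational coefficients. It cannot
vanish at the transcendental number $X=L^2/4\pi^2$. So each
$\sum j_n\omega_n$ is a nonzero analytic function of $\tau$, and $v_\tau$ is
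nonresonant for all but countably many $\tau$. $\bullet$

\smallskip

We will observe the solution through $p$ and through $\Gamma_\kappa=p/G_\kappa$.
In terms of $x$ we have $\Gamma_\kappa=\partial_x\log(\psi_+/\psi_-)$, so at
any point $x_0$
\be \Gamma_\kappa=\min\left\{\int_{\bf R}\left(\varphi_x^2
+(\tfrac14+\kappa^2m)\varphi^2\right)dx\ :\
\varphi\in H^1({\bf R}),\ \varphi(x_0)=1\right\}\ . \label{var}\ee
The minimizer is a multiple of $\psi_+$ to the left of $x_0$ and of $\psi_-$
to the right. Define
$$ \nu_\kappa(S)=\int_S\frac{\kappa^2\,d\lambda}{\lambda(\lambda+\kappa^2)}\ ,
\qquad \G=\int_\Omega\frac{d\lambda}\lambda\ . $$
For smooth $v$ the gap lengths are bounded and $\lambda_{2n}\sim\pi^2n^2$, so
$\G$ is finite.

\head{Lemma 5} For nonresonant initial data, the values at $y=0$ satisfy
\be \inf_{t\ge0}\Gamma_\kappa=e^{\nu_\kappa(\Sigma)/2}\ ,\qquad
\sup_{t\ge0}\Gamma_\kappa=\left(1+\frac{\kappa^2}{\lambda_0}\right)
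e^{-\nu_\kappa(\Sigma)/2}\ , \label{extG}\ee
\be \inf_{t\ge0}p=\frac{e^{-\G/2}}{2\sqrt{\lambda_0}}\ ,\qquad
\sup_{t\ge0}p=\frac{e^{\G/2}}{2\sqrt{\lambda_0}}\ . \label{extp}\ee

\head{Proof} By Kronecker's theorem, the forward orbit is dense in its torus
in the product topology, which on the torus agrees with the norm topology. So
$\{V(t):t\ge0\}$ is dense in ${\rm Iso}(V)$ in $L^2$. Since $G_\kappa(0)$
depends continuously on $V\in L^2$, it suffices to find the extremes over
${\rm Iso}(V)$. By (\ref{prod}),
$$ \Gamma_\kappa=\frac{G_0}{G_\kappa}=\sqrt{1+\kappa^2/\lambda_0}\ \prod_{n\ge1}
\frac{\sqrt{(1+\kappa^2/\lambda_{2n-1})(1+\kappa^2/\lambda_{2n})}}
{1+\kappa^2/\mu_n}\ . $$
Both $\Gamma_\kappa$ and $p=G_0$ increase with each $\mu_n$. By (H1) the
extremes are attained by putting all the $\mu_n$ at the left ends of their
gaps, or all at the right ends. This gives (\ref{extp}) at once. Since
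$\log(1+\kappa^2/\lambda)=\nu_\kappa([\lambda,\infty))$, the extremes of
$2\log\Gamma_\kappa$ are
$\nu_\kappa([\lambda_0,\infty))\mp\nu_\kappa(\Omega)$, which gives
(\ref{extG}). $\bullet$

\sect{6. Unbounded solutions}

By (\ref{extG}), $\Gamma_\kappa$ has a wide range when the spectrum is thin.
We make it thin by adding resonant oscillations on disjoint short intervals.
Perturbations of this shape appear in \cite{CZ}. The passage from large
transfer matrices to short bands is an idea of Avila \cite{Av}; see also
\cite{DFL}. For Baire category arguments giving growth in an integrable
equation, compare \cite{GG}.

Fix $\gamma>2$ and put
$$ k_j=j^\gamma\ ,\qquad \beta_j=4(k_{j+1}-k_j)\ ,\qquad
\delta_j=\beta_j/k_j\ ,\qquad \ell_j=j^{-\gamma/2}\ . $$
Then $\delta_j\sim4\gamma/j$, $\beta_j\ell_j\sim4\gamma j^{\gamma/2-1}$ and
$\sum\ell_j<\infty$. For all large $j$ choose disjoint intervals in $(0,1)$
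of lengths $4\ell_j$, and let $I_j$ be the middle half of the $j$th one.
Choose a smooth $\chi_j$ supported in the $j$th interval, with
$0\le\chi_j\le1$, $|\chi_j'|\le2/\ell_j$ and $\chi_j=1$ on $I_j$. Define
$$ F_{J,N}(y)=-2\sum_{j=J}^N\delta_j\chi_j(y)\sin2k_jy\qquad(0\le y\le1)\ , $$
and extend it periodically. The $j$th term is $O(\delta_j)$, its derivative is
$O(\delta_jk_j)$, and the supports are disjoint. So for $0<\alpha<1/\gamma$,
\be \|F_{J,N}\|_{C^\alpha}\le C\sup_{j\ge J}\delta_jk_j^\alpha
\le CJ^{\gamma\alpha-1}\ ,\qquad\mbox{uniformly in }N\ . \label{hol}\ee

\head{Lemma 6} Given $B$, there are $J_0$ and $C$, depending only on
$B,\gamma,L$, with the following property. If $J_0\le J\le N$ and $v$ is
admissible with $\|v-F_{J,N}\|_{C^1}\le B$, then
$$ e^{\nu_\kappa(\Sigma)/2}\le Ck_J\qquad{\rm for}\quad\kappa=k_N\ . $$

\head{Proof} We have $|v|\le C$. Let $J\le j<N$ and $\lambda=k^2$ with
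$k_j\le k\le k_{j+1}$. For a solution $f$ of (\ref{hill}) put
$\eta=(f'-\frac12v'f)/k=\psi_x/(k\sqrt p)$. If $f$ is real, then
$\zeta=\eta+if$ satisfies
$$ \zeta'=ik\zeta-\tfrac12v'\bar\zeta+\frac{{\rm Im}\,\zeta}{4kp^2}\ . $$
On $I_j$ we have $-\frac12v'=2\beta_j\cos2k_jy+O(1)$. So there
$w=e^{-ik_jy}\zeta$ satisfies
$$ w'=i(k-k_j)w+\beta_j(1+e^{-4ik_jy})\bar w+O(|w|)\ . $$
Let $Q={\rm Re}\,w^2-\frac12\delta_j|w|^2\sin4k_jy$. In $Q'$ the two terms
containing $\cos4k_jy$ cancel, and $(|w|^2)'=O(\beta_j|w|^2)$. Since
$k-k_j\le\beta_j/4$, for $J_0$ large we obtain $|Q|\le2|w|^2$ and
$$ Q'\ge\left(2\beta_j-2(k-k_j)-C\delta_j\beta_j-C\right)|w|^2
\ge\beta_j|w|^2\ge\tfrac12\beta_jQ\ . $$
Start at any $y$ in the left half of $I_j$ with $w(y)=1$, so that
$Q(y)\ge\frac12$. Then
$$ |w(y+\ell_j)|\ge R_j\ ,\qquad R_j=\tfrac12e^{\beta_j\ell_j/4}\ . $$
Thus the transfer matrix for $(\eta,f)$ from $y$ to $y+\ell_j$ has norm at
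least $R_j$.

Now let $\lambda$ be interior to a band. Take a complex solution with
$f(y+1)=e^{i\rho}f(y)$ and ${\rm Im}(\bar ff')=1$. The phase $\rho$ is
monotone in $\lambda$ and changes by $\pi$ across the band. Integrating the
identity $(\bar ff_\lambda'-\bar f'f_\lambda)'=-|f|^2$ over a period gives
$$ |d\rho/d\lambda|=\tfrac12\int|f|^2\,dy\ . $$
Let $Z(y)$ be the matrix whose columns are the real and imaginary parts of
$\sqrt k\,(\eta,f)$. Then $|\det Z|=1$, so $\|Z^{-1}\|=\|Z\|$ in the
Hilbert-Schmidt norm. The transfer matrix is $Z(y+\ell_j)Z(y)^{-1}$, and
therefore $\|Z(y)\|^2+\|Z(y+\ell_j)\|^2\ge2R_j$ on the left half of $I_j$.
Multiplying (\ref{spec}) by $\bar\psi$ and integrating over a period shows
that $\int|\eta|^2\,dy\le\int|f|^2\,dy$. Hence
$$ 2\ell_jR_j\le\int\|Z\|^2\,dy\le2k\int|f|^2\,dy=4k\,|d\rho/d\lambda|\ . $$
The min-max principle for (\ref{spec}) gives
$\lambda_{2n}\ge\mu_n\ge\pi^2n^2/(L^2\max m)$, so at most $Ck_{j+1}$ bands
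meet $[k_j^2,k_{j+1}^2]$. Each meets it in a set of measure at most
$2\pi k_{j+1}/(\ell_jR_j)$. It follows that
$$ \int_{\Sigma\cap[k_j^2,k_{j+1}^2]}\frac{d\lambda}\lambda
\le\frac C{\ell_jR_j}\ , $$
and the right side is summable in $j$. Finally,
$d\nu_\kappa\le d\lambda/\lambda$ and
$\nu_\kappa([\kappa^2,\infty))=\log2$. With (\ref{l0}), this gives
$\nu_\kappa(\Sigma)\le2\log k_J+C$. $\bullet$

\smallskip

Two elementary facts are used in both of the remaining proofs. First, points
have zero $H^{1/2}$ capacity. That is, logarithmic cutoffs provide smooth
periodic functions $\phi_\epsilon$ with $0\le\phi_\epsilon\le1$, equal to $1$
near $0$, supported within $\epsilon$ of $0$, and with
$\|\phi_\epsilon\|_{H^{1/2}}\le\epsilon$. Second, fix an admissible $v_*$,
and let an admissible $v$ be close to it in $C^\alpha$ or in
$C\cap H^{1/2}$. Then the two maps $x\mapsto y$ are $C^1$ close. As $v_*$ is
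smooth, it follows that $m=e^{2v(y(x))}$ is close to $m_*$ in the same norm.

\head{Theorem 2} Let $L/\pi$ be transcendental, and let $X$ be the set of
strictly positive functions in the Fr\'echet space
$\bigcap_{\alpha<1/2}C^\alpha$. For all $m_0$ in a dense $G_\delta$ subset
of $X$,
$$ \limsup_{t\to\infty}\|\log m(t)\|_{L^1}=\infty\ ,\qquad
\limsup_{t\to\infty}\|u(t)\|_{H^{3/2}}=\infty\ . $$

\head{Proof} The second norm is equivalent to $\|m(t)\|_{H^{-1/2}}$. Let
$U_n$ be the set of $m_0\in X$ for which both $\|\log m(t)\|_{L^1}$ and
$\|m(t)\|_{H^{-1/2}}$ have supremum over $t\ge0$ greater than $n$. It is open,
by continuous dependence in $L^2$ and Fatou's lemma. Both norms are bounded on
bounded time intervals. So by Baire's theorem it suffices to show that every
$U_n$ is dense.

Smooth functions are dense in $X$. Fix a smooth positive $m_*$ and a
$C^\alpha$ neighbourhood of it, with $0<\alpha<\frac12$. The scaling symmetry
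changes one norm by a bounded amount and the other by a fixed factor, so we
may assume that $m_*$ is normalized. Let $v_*$ correspond to $m_*$, and choose
$2<\gamma<1/\alpha$. Add a constant to $v_*+F_{J,N}$ to make it admissible;
this constant is at most $\max|F_{J,N}|$ in modulus. Then use Lemma 4 to make
it nonresonant, by a change as small as we like in $C^1$.

By (\ref{hol}), we can fix $J$ so large that for every $N\ge J$ the resulting
datum lies in the given neighbourhood and satisfies the hypotheses of Lemma 6
with $B=\|v_*\|_{C^1}+1$. Thus for $\kappa=k_N$ we have
$e^{\nu_\kappa(\Sigma)/2}\le M$, with $M\ge1/L$ {\em independent of $N$}. By
(\ref{extG}) and (\ref{l0}), there are times $t_1,t_2\ge0$ at which, for
$y=0$,
$$ \Gamma_\kappa(t_1)\le2M\ ,\qquad \Gamma_\kappa(t_2)\ge b\kappa^2\ ,\qquad
b=\frac2{L^2M}\ . $$
At each of these times, let $x_0$ be the point where $y=0$.

At time $t_1$, the minimizer in (\ref{var}) obeys
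$|\varphi(x)-1|^2\le2M|x-x_0|$. So $\varphi\ge\frac12$ for
$|x-x_0|\le1/8M$, and the integral of $m$ over this interval is at most
$8M/\kappa^2$. Jensen's inequality gives
$$ \|\log m(t_1)\|_{L^1}\ge\frac1{4M}\log\frac{\kappa^2}{32M^2}\ , $$
which tends to infinity with $N$.

At time $t_2$, test (\ref{var}) with $\varphi=\max(0,1-|x-x_0|/r)$, where
$r=8/b\kappa^2$. This gives
$$ b\kappa^2\le\frac2r+\frac r2+\kappa^2\int_{x_0-r}^{x_0+r}m\,dx\ . $$
For large $N$ the last integral is therefore at least $b/2$, while $r\to0$.
Given $\epsilon>0$, it follows that for large $N$
$$ \frac b2\le\int m(x,t_2)\,\phi_\epsilon(x-x_0)\,dx
\le C\epsilon\,\|m(t_2)\|_{H^{-1/2}}\ . $$
So $\|m(t_2)\|_{H^{-1/2}}$ also tends to infinity with $N$, and the datum lies
in $U_n$ when $N$ is large. $\bullet$

\smallskip

These data have $\log m_0\in H^s$ for every $s<\frac12$, and they can be
arbitrarily close to a constant. The positive part of $\log m$ has bounded
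integral, so the mean of $\log m(t)$ is unbounded. Hence Theorem 1 fails for
every $s<\frac12$. Also $m(t)$ is unbounded in every $L^q$ with $q>1$, because
$L^q\subset H^{-1/2}$. The exponent $\frac32$ in Theorem 2 cannot be lowered,
since $\int m\,dx$ bounds $u$ in $H^r$ for all $r<\frac32$.

\head{Theorem 3} Let $L/\pi$ be transcendental. For all $m_0$ in a dense
$G_\delta$ subset of the strictly positive functions in $C\cap H^{1/2}$,
$$ \limsup_{t\to\infty}\,\max_xm=\infty\ ,\qquad
\liminf_{t\to\infty}\,\min_xm=0\ . $$

\head{Proof} We first show that one narrow bump raises $\G$ by a definite
amount. Let $v$ be admissible, and fix $\delta>0$ and $y_0$. Put
$v_\epsilon=v+\delta\phi_\epsilon(\cdot-y_0)+c_\epsilon$, where the constant
$c_\epsilon\to0$ makes $v_\epsilon$ admissible. We claim that
\be \liminf_{\epsilon\to0}\G(v_\epsilon)\ge\G(v)+2\delta\ . \label{bump}\ee
The corresponding $m_\epsilon$ are uniformly bounded above and below, and they
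tend to $m$ in $L^1$. So each $\lambda_n$ converges, and so does
$\Gamma_\kappa(y_0)$ for fixed $\kappa$. On the other hand,
$p_\epsilon(y_0)\to e^\delta p(y_0)$.

Write $\G=\nu_\kappa(\Omega)+\G_\kappa$, where
$\G_\kappa=\int_\Omega d\lambda/(\lambda+\kappa^2)$. By (\ref{prod}),
$$ \left|\,\log\frac{2\sqrt{\lambda_0+\kappa^2}\;p(y_0)}{\Gamma_\kappa(y_0)}
\,\right|\le\tfrac12\G_\kappa\ . $$
Applying this to both $v_\epsilon$ and $v$ gives
$\liminf\G_\kappa(v_\epsilon)\ge2\delta-\G_\kappa(v)$. The quantity
$\nu_\kappa(\Omega)$ is a sum of nonnegative terms, one for each gap, and each
term converges. By Fatou's lemma its lower limit is at least its value for
$v$. Thus
$$ \liminf_{\epsilon\to0}\G(v_\epsilon)\ge\G(v)+2\delta-2\G_\kappa(v)\ . $$
Since $\G(v)<\infty$, letting $\kappa\to\infty$ proves (\ref{bump}).

Now start from an admissible $v_*$, and add $K$ such bumps, one after another,
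at $K$ distinct points. We take them so narrow that their supports are
disjoint, that each raises $\G$ by at least $\delta$, and that
$\epsilon+|c_\epsilon|\le\delta/K$ each time. The result is within $C\delta$ of
$v_*$ in $C\cap H^{1/2}$, with $C$ independent of $K$, and it has
$\G\ge K\delta$. By Lemma 4 and Fatou's lemma, we can make it nonresonant
while keeping this closeness and $\G\ge K\delta-1$. By (\ref{l0}),
$\lambda_0$ stays between positive constants independent of $K$. So
(\ref{extp}) shows that the suprema of $m$ and $1/m$ over $t\ge0$ tend to
infinity with $K$.

Smooth functions are dense in $C\cap H^{1/2}$. After scaling, we conclude that
the data for which both suprema exceed $n$ form a dense set. This set is open,
because $\|m(t)\|_\infty$ and $\|1/m(t)\|_\infty$ are lower semicontinuous
under convergence in $L^2$. Both are bounded on bounded time intervals, and
Baire's theorem completes the proof. $\bullet$

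\smallskip

The two bounds of \cite{FS} therefore separate at the critical index. When
$L/\pi$ is transcendental, the condition $\log m_0\in H^s$ guarantees a
uniform bound on $\|\log m\|_{H^s}$ if and only if $s\ge\frac12$. For
continuous positive data, it guarantees a uniform bound on $\max|\log m|$ if
and only if $s>\frac12$. The arithmetic condition on $L$ was used only in
Lemma 4.

\end{document}
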